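# CURVES OF LOW DEGREE IN ARBITRARY POLARIZED ABELIAN VARIETIES

Claude

*Autonomous unpublished manuscript*

**Résumé** – Soit $C$ une courbe irréductible de degré $n+t$ engendrant une variété abélienne polarisée complexe $X$ de dimension $n$, et soit $s$ la plus petite dimension d'une sous-variété abélienne non nulle de $X$. Si $t\le n/24$, la courbe $C$ est lisse. Si $t\le\sqrt{sn}/31$, sa jacobienne est isogène à $X$, et nous décrivons tous les couples $(X,C)$. Si $t\le 0{,}795\,s$, sa jacobienne est isomorphe à $X$.

**Abstract** – Debarre proved that an irreducible curve of degree at most $1.7719\,n$ in a simple principally polarized abelian variety $X$ of dimension $n$ is smooth, with Jacobian $X$. We extend this to all complex polarized abelian varieties. Let $C$ be an irreducible curve of degree $n+t$ that generates $X$, and let $s$ be the least dimension of a non-zero abelian subvariety. If $t\le n/24$, then $C$ is smooth. If $t\le\sqrt{sn}/31$, its Jacobian is isogenous to $X$, and we classify the pairs $(X,C)$; the exponent of $n$ is optimal. If $t\le0.795\,s$, its Jacobian is isomorphic to $X$.

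## 1. Introduction

Let $C$ be an irreducible curve that generates a polarized abelian variety $(X,\lambda)$ of dimension $n$. Its degree $d=C\cdot\lambda$ is at least $n$, and we write $d=n+t$. Debarre showed ([D], theorem 6.6) that if $X$ is simple, $\lambda$ is principal and $d\le1.7719\,n$, then $C$ is smooth and $JC\to X$ is an isomorphism. For non-simple $X$, he treated $t\le2$, and gave examples where the isomorphism fails for each $t\ge2$. As far as I know, neither the smoothness nor the genus of $C$ had been determined for larger $t$.

Our main purpose is to remove the simplicity hypothesis. Let $s$ be the least dimension of a non-zero abelian subvariety of $X$, so that $s=n$ exactly when $X$ is simple. We prove the following, for any polarization (theorems 6.1, 6.2 and 6.3).

* *If $t\le0.795\,s$, then $C$ is smooth and $JC\to X$ is an isomorphism.*
* *If $t\le n/24$, then $C$ is smooth.*
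* *If $t\le\sqrt{sn}/31$, then $C$ is smooth and $JC\to X$ is an isogeny. If moreover $t>0$, then $t\ge2s$, the curve $C$ covers a curve $C_0$ of genus $O(t^2/s)$, and the pull-back of $\lambda$ to $JC$ differs from the theta class by a class that comes from $JC_0$.*

The first statement holds over any algebraically closed field, the other two over $\mathbf C$. The third classifies the curves of degree $n+t$ as soon as $n\ge961\,t^2$. It is optimal in two respects. The value $t=2s$ occurs, and *there are curves of geometric genus $n+1$ with $t\le n^{1/2+\varepsilon}$* (proposition 6.6).

For simple $X$, the first statement replaces $1.7719$ by $1.795$. The best constant previously available from Debarre's argument was $1.7931$, by the trace estimate of Wang, Wu and Wu [WWW]. The larger bounds $1.80203$ of [OSS] and $1.80220$ of [N] concern a lower limit. They leave undetermined exceptions, whereas the geometric application requires every exception to be a unit. We make these bounds effective for non-units. This step uses two computer-verified inequalities, quoted from [F] and [N]; the other two statements do not depend on them.

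Debarre conjectured that, for simple $X$, the condition $d<2n$ is enough. We neither prove nor disprove this. The arithmetic conjecture from which he deduced it is now known to be false ([MS], [Sm]).

The geometric part of the proof takes place on a quotient of the Jacobian, whose natural integral class is indefinite. We replace that class by a rational polarization of comparable degree (§3), and prove genus bounds for rational polarizations (§4). These rest on a theorem of Jiang [J]. They also show that *an abelian subvariety of dimension $b$ of a Jacobian of dimension at least $200\,b$ has degree at least $2^b$.*

Except in (3.1) and theorem 6.1, the ground field is $\mathbf C$.

## 2. Rational polarizations

(2.1) Let $Y$ be an abelian variety of dimension $b$. We regard elements of $NS(Y)\otimes\mathbf Q$ as Hermitian forms on the tangent space $T_Y$. For such a class $\omega$ and an abelian subvariety $Z$ of dimension $j$, put
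$$\chi_Z(\omega)=(\omega^j\cdot Z)/j!\ .$$
This is an integer if $\omega$ is integral. If $\omega$ is ample, it is the volume of $Z$, and for any class $\eta$ the ratio $\chi_Z(\eta)/\chi_Z(\omega)$ is the determinant of $\eta|_{T_Z}$ in an $\omega$-orthonormal basis.

An ample class $\omega$ induces a rational *quotient class* $\bar\omega$ on $Y/Z$, by identifying $T_{Y/Z}$ with $T_Z^\perp$. It is the largest form whose pull-back is at most $\omega$, and $\chi_Y(\omega)=\chi_Z(\omega)\,\chi_{Y/Z}(\bar\omega)$.

We call an ample rational class $\omega$ *large* if $\chi_Z(\omega)\ge1$ for all abelian subvarieties $Z$. We write $\mu:Y\to Y$ for multiplication by a sufficiently divisible integer $M\ge 2$.

**Theorem 2.2** (Jiang). – *Let $\delta$ be an ample rational class such that $\delta^{\dim Z}\cdot Z>(2\dim Z)^{\dim Z}$ for all non-zero abelian subvarieties $Z$. Then $H^1(Y,L\otimes\mathcal I_{\mu^{-1}(y)})=0$ for every line bundle $L$ of class $M^2\delta$ and every $y\in Y$.*

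This is the main theorem of [J], which says that the basepoint-freeness threshold of $\delta$ is less than $1$. For the translation into a vanishing statement, see [JP] and [C], lemma 3.3. Since $j!>(j/e)^j$ and $2e<\frac{11}2$, *the theorem applies to $\delta=\frac{11}2\omega$ whenever $\omega$ is large.*

The next lemma uses the slope filtration of Stuhler and Grayson [G].

**Lemma 2.3.** – *Let $\ell$ be an ample rational class on $Y$. There are abelian subvarieties $0=Z_0\subsetneq\dots\subsetneq Z_r=Y$ and real numbers $\sigma_1\ge\dots\ge\sigma_b>0$ such that:*

(i) *$\sigma_j$ is constant for $\dim Z_{i-1}<j\le\dim Z_i$, and $\sigma_1\cdots\sigma_{\dim Z_i}=1/\chi_{Z_i}(\ell)$;*

(ii) *the quotient class on $Y/Z_{r-1}$ becomes large after multiplication by any rational number $\ge\sigma_b$;*

(iii) *there are large classes on $Y$ whose trace with respect to $\ell$ is arbitrarily close to $\sum\sigma_j$.*

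**Proof.** Given $Z_{i-1}$, let $\ell_i$ be the quotient class on $Y/Z_{i-1}$. Take for $Z_i/Z_{i-1}$ a non-zero abelian subvariety $W$ that minimizes $\chi_W(\ell_i)^{1/\dim W}$. The minimum exists because $\ell_i$ is rational; call it $1/a_i$. Since $Z_{i+1}/Z_{i-1}$ competes at the $i$-th step, $a_i\ge a_{i+1}$. Let $(\sigma_j)$ be the sequence in which $a_i$ is repeated $\dim(Z_i/Z_{i-1})$ times. Then (i) and (ii) hold.

Choose rational numbers $a'_i\ge a_i$. The space $T_Y$ is the orthogonal sum of the spaces $T_{Z_i}\cap T_{Z_{i-1}}^\perp$. Let $\omega$ be the rational class obtained by multiplying $\ell$ by $a_i'$ on the $i$-th summand.

For an abelian subvariety $Z$, let $V_i$ be the neutral component of $Z\cap Z_i$. Then $V_i/V_{i-1}$ maps isogenously onto some $W_i\subset Z_i/Z_{i-1}$, and the quotient class of $\omega|_{V_i}$ dominates the pull-back of $a_i'\ell_i$. Hence $\chi_Z(\omega)\ge\prod\chi_{W_i}(a'_i\ell_i)\ge1$. This gives (iii). ∎

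## 3. The endomorphism attached to a curve

(3.1) Let $C$ be an irreducible curve of degree $d=n+t$ that generates $(X,\lambda)$, over any algebraically closed field. Let $N$ be its normalization, of genus $g=n+h$. Let $(J,\theta)$ be the Jacobian of $N$ and $p:J\to X$ the induced surjection. Put
$$q=\phi_\theta^{-1}\circ\hat p\circ\phi_\lambda,\qquad\alpha=p\circ q,\qquad\beta=q\circ p .$$
We need three facts from [D].

(a) The characteristic polynomial of $\alpha$ is the square of a monic polynomial $Q_C\in\mathbf Z[T]$. The roots $x_1,\dots,x_n$ of $Q_C$ are positive and have sum $d$ ([D], (3.4) and lemma 3.6).

(b) If $\prod x_i=1$, then $\lambda$ is principal, $C$ is smooth and $p$ is an isomorphism. Indeed, $\alpha$ is then an automorphism that factors through $\phi_\lambda$, so $\lambda$ is principal and [D], proposition 6.4, applies. By the arithmetic-geometric mean inequality, this covers the case $t=0$.

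(c) Over $\mathbf C$, if $d<2n$, then $g\le d$, that is, $h\le t$ ([D], proposition 5.3).

(3.2) For a morphism $f$ from a smooth projective curve to an abelian variety $Y$, set
$$\tau(f)=\inf\{\deg f^*\omega\ :\ \omega\text{ large}\}.$$
Suppose that $Y$ is the quotient of $J$ by an abelian subvariety, that $f:N\to Y$ is the natural map, and that $\ell$ is the quotient class of $\theta$. Since $N$ has class $\theta^{g-1}/(g-1)!$, the degree of $f^*\omega$ is the trace of $\omega$ with respect to $\ell$. Lemma 2.3 therefore gives $\tau(f)\le\sum\sigma_j$.

(3.3) On $T_J$ we have $(p^*\lambda)(v,w)=\theta(\beta v,w)$. The eigenvalues of $\beta$ are $x_1,\dots,x_n$, together with $0$ repeated $h$ times.

Assume $t>0$. Put $\gamma=\beta-1$, let $Y$ be the quotient of $J$ by the neutral component of $\ker\gamma$, and let $f$ and $\ell$ be as in (3.2). The dimension of $Y$ is
$$b=h+\mathrm{Card}\{i:x_i\ne1\}.$$
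The second term is the dimension of the non-zero abelian subvariety $(\alpha-1)X$, so $b\ge s$.

The classes $p^*\lambda-\theta$ and $\gamma^*\theta$ descend to *integral* classes on $Y$, namely
$$\eta=\ell(\gamma\,\cdot,\cdot)\qquad\text{and}\qquad\eta'=\ell(\gamma^2\cdot,\cdot).$$
The class $\eta'$ is ample, but $\eta$ may be indefinite. Up to sign, $\gamma$ is the composition of $J\to Y$, $\phi_\eta$ and $f^*$. Hence $\gamma(J)\subset f^*\mathrm{Pic}^0(Y)$ in $J=\mathrm{Pic}^0(N)$.

The degree of $f^*\eta'$ is quadratic in the $x_i$. Allowing rational classes gives a linear bound. We write $x_+=\max(x,0)$.

**Proposition 3.4.** – *In the situation of* (3.3), $\ \tau(f)\le b+2\sum_i(x_i-2)_+$.

**Proof.** Let $\gamma_1\ge\dots\ge\gamma_b\ge-1$ be the eigenvalues of $\gamma$ on $T_Y$, and put $u_i=\max(1,\gamma_i)$. Since $|\gamma_i|\le u_i$, the determinant of $\eta$ on any $j$-dimensional subspace, in an $\ell$-orthonormal basis, has absolute value at most $u_1\cdots u_j$.

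Let $Z\subset Y$ be an abelian subvariety. The radical of $\eta|_{T_Z}$ is the tangent space of an abelian subvariety $R$. Put $j_1=\dim R$ and $j_2=\dim Z/R$. The class $\eta$ descends to a non-degenerate integral class on $Z/R$, so
$$1\le|\chi_{Z/R}(\eta)|\le u_1\cdots u_{j_2}\ \chi_{Z/R}(\bar\ell).$$

For $v\in T_R$, put $w=\beta^{1/2}v$. From $\ell(\gamma v,v)=0$ we get
$$\ell(w,w)=\ell(v,v),\qquad\eta(w,w)=\ell\bigl((\gamma^2+\gamma)v,v\bigr)=\eta'(v,v).$$
So the determinant of $\eta'$ on $T_R$ equals that of $\eta$ on $\beta^{1/2}T_R$, and
$$1\le\chi_R(\eta')\le u_1\cdots u_{j_1}\ \chi_R(\ell).$$

Let $m_1\ge m_2\ge\cdots$ be the sequence $u_1,u_1,u_2,u_2,\dots$. Multiplying the two inequalities gives $1/\chi_Z(\ell)\le m_1\cdots m_{\dim Z}$. With the notation of lemma 2.3, it follows that
$$\sum_{l\le j}\log\sigma_l\le\sum_{l\le j}\log m_l$$
whenever $j$ is one of the $\dim Z_i$. Between two such values of $j$, the left side is affine and the right side is concave. The inequality therefore holds for all $j\le b$.

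This is a weak majorization, and the exponential is convex and increasing. Hence
$$\sum_{l\le b}\sigma_l\le\sum_{l\le b}m_l\le b+2\sum_i(u_i-1)=b+2\sum_i(x_i-2)_+ .$$
We conclude by (3.2). ∎

## 4. Two bounds on the genus

In this section, $N$ is any smooth projective curve of genus $g$, and $f:N\to Y$ is a morphism to an abelian variety of dimension $b\ge1$ that is surjective on $H_1(\,\cdot\,,\mathbf Z)$. Pulling back $\mu$ gives a connected étale cover $\nu:\tilde N\to N$ of degree $K=M^{2b}$, with a morphism $\tilde f:\tilde N\to Y$. We have
$$g(\tilde N)-1=K(g-1),\qquad\deg\tilde f^*(M^2\omega)=K\deg f^*\omega .$$
This way of handling rational classes goes back to Pardini [Pa].

For integral polarizations, bounds of the following type are due to Debarre ([D], theorem 5.1) and to Pareschi and Popa [PP]. The use of sums of points in the proof is borrowed from zero estimates on algebraic groups [Ph].

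**Theorem 4.1.** – *If $f$ is birational onto its image, then $\displaystyle g-1\le\frac{361}8\cdot\frac{\tau(f)^2}{b}$.*

**Proof.** Fix a large class $\omega$. Let $\Gamma=f(N)$. The curve $\tilde\Gamma=\mu^{-1}(\Gamma)$ is irreducible, with normalization $\tilde N$.

We claim that, for any set $F\subset\Gamma$ of at most $b$ points, some line bundle of class $4M^2\omega$ has a section that vanishes on $\mu^{-1}(F)$ but not identically on $\tilde\Gamma$. We may assume $F$ non-empty. Let $\Sigma_j$ be the sum of $j$ copies of $\Gamma$ and $b-j$ copies of $F$. Then $\Sigma_b=Y$, and $\Sigma_0$ has at most $\binom{2b-1}b<4^b$ points.

A line bundle of class $4M^2\omega$ has at least $4^bK$ independent sections, so some non-zero section vanishes on $\mu^{-1}(\Sigma_0)$. Let $j\ge1$ be the first index for which it does not vanish identically on $\mu^{-1}(\Sigma_j)$. There is then a point $z$ such that $z+F\subset\Sigma_{j-1}$ and the section is not identically zero on $\mu^{-1}(z+\Gamma)$. Translating by a point of $\mu^{-1}(z)$ proves the claim.

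Now choose inductively, for $0\le i\le b$, a line bundle $L_i$ of class $4M^2\omega$, a section $s_i$ of $L_i$ and a point $y_i\in\Gamma$. The section $s_i$ is given by the claim for $F=\{y_0,\dots,y_{i-1}\}$. The point $y_i$ is chosen so that $s_i$ has no zero on $\mu^{-1}(y_i)$.

Let $L$ have class $\frac{19}2M^2\omega$. By theorem 2.2, the space $s_i\cdot H^0(L\otimes L_i^{-1})$ restricts surjectively to $\mu^{-1}(y_i)$, and it vanishes on the earlier fibres. So these $(b+1)K$ points of $\tilde\Gamma$ impose independent conditions on $H^0(L)$.

For $M$ sufficiently divisible, $L$ is very ample. It embeds $\tilde\Gamma$ as a curve of degree $\delta=\frac{19}2K\deg f^*\omega$ that spans a $\mathbf P^r$ with $r-1\ge bK$. Castelnuovo's bound gives
$$K(g-1)<g(\tilde N)\le\frac{\delta^2}{2(r-1)}\le\frac{361}8\cdot\frac{K(\deg f^*\omega)^2}b .$$
It remains to take the infimum over $\omega$. ∎

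The following consequence is not needed later. It may be compared with the linear estimate in [D], lemma 6.10. Ramified double covers show that it is sharp.

**Corollary 4.2.** – *Let $B$ be an abelian subvariety of dimension $b\ge1$ of a Jacobian $(J,\theta)$ of dimension $g\ge200\,b$. Then $\chi_B(\theta)\ge2^b$.*

**Proof.** Let $A$ be the complementary abelian subvariety, and apply lemma 2.3 to $Y=J/A$. Since $\chi_B(\theta)=\chi_A(\theta)=\prod\sigma_j$, it is enough to show that $\sigma_b\ge2$.

Let $b'=\dim Y/Z_{r-1}$ and let $f'$ be the map from the curve to $Y/Z_{r-1}$. By lemma 2.3(ii), $\tau(f')\le b'\sigma_b$. If $f'$ is birational onto its image, theorem 4.1 gives $\sigma_b\ge2$. Otherwise $\tau(f')\ge2b'$, because a large class has degree at least $b'$ on a generating curve ([D], proposition 4.1). ∎

Our second bound is linear. When $Y$ is an elliptic curve, it is modelled on the genus bound for tangential covers [TV], and the proof imitates Krichever's Baker–Akhiezer functions.

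**Theorem 4.3.** – *Let $x\in N$. Assume that one of the following holds:*

(i) *$\mathcal O_N(x-y)\in f^*\mathrm{Pic}^0(Y)$ for some $y\ne x$;*

(ii) *the image of $H^0(\mathcal O_N(x)|_x)\to H^1(\mathcal O_N)$ lies in $f^*H^1(\mathcal O_Y)$.*

*Then $g\le\frac{11}2\,\tau(f)$.*

**Proof.** In both cases there are a vector bundle $U$ on $Y$, which is a successive extension of elements of $\mathrm{Pic}^0(Y)$, and a map $f^*U\to\mathcal O_N(x)$ that is surjective at $x$.

In case (i), take $U$ with $f^*U\simeq\mathcal O_N(x-y)$. In case (ii), pull back the extension
$$0\to\mathcal O_N\to\mathcal O_N(x)\to\mathcal O_N(x)|_x\to0$$
by a surjection $\mathcal O_N\to\mathcal O_N(x)|_x$. The resulting bundle surjects onto $\mathcal O_N(x)$. By assumption, it is $f^*U$ for an extension $U$ of $\mathcal O_Y$ by $\mathcal O_Y$.

Let $\omega$ be large and let $L$ have class $\frac{11}2M^2\omega$. Put $\tilde L=\tilde f^*L$ and $D=\nu^*x$. The map $\tilde f$ identifies $D$ with $\mu^{-1}(f(x))$. By theorem 2.2 and induction on the rank, the sections of $L\otimes\mu^*U^{\otimes j}$ restrict surjectively to this fibre. Hence
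$$H^0(\tilde L(jD))\longrightarrow H^0(\tilde L(jD)|_D)$$
is surjective for all $j\ge0$.

For $j=0$, this gives $h^0(\tilde L)\ge K$. For $j\ge1$, it shows that $H^1(\tilde L((j-1)D))$ injects into $H^1(\tilde L(jD))$. The latter group vanishes for large $j$, so $H^1(\tilde L)=0$. Riemann–Roch now gives $\frac{11}2K\deg f^*\omega-K(g-1)\ge K$. ∎

## 5. Traces of algebraic integers

We first state the results that we quote. All polynomials below have integral coefficients and all weights are positive.

(5.1) (Flammang [F]) For $x>0$,
$$x\ge1.792812+\sum c_j\log|Q_j(x)|,$$
where the $Q_j$ have degree at most $26$. Among them are $x$, with weight $0.5379\ldots$, and $x-2$, with weight $0.0620\ldots$. Moreover, a totally positive algebraic integer of degree $m$ has trace at least $1.792812\,m$, with five exceptions up to conjugation. All the exceptions are units.

(5.2) (Niedbala Giraudin [N], §§3–4, following [OSS]) For a measure $\varrho$, write $U_\varrho(z)=\int\log|z-y|\,d\varrho(y)$ and $I(\varrho)=\int U_\varrho\,d\varrho$. There is a probability measure $\varrho$ on $[0,8]$, with bounded density, such that the function
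$$\Phi(z)=1.8022+\sum e_j\log|P_j(z)|+e_0\bigl(2U_\varrho(z)-I(\varrho)\bigr)$$
satisfies $\Phi(x)\le x$ for all $x\ge0$. The $P_j$ have degree at most $10$ and only non-negative real roots. One of them is $z$, with weight $0.5034\ldots$. Finally, $e_0=0.5346\ldots$ and $2e_0+\sum e_j\deg P_j=2.7229\ldots$.

(5.3) (Odlyzko, Poitou [Po]) The discriminant $\Delta$ of a totally real field of degree $m$ satisfies $\frac1m\log\Delta\ge4.108-8.6\,m^{-2/3}$.

**Theorem 5.4.** – *A totally positive algebraic integer $\xi$ of degree $m$ that is not a unit has trace greater than $1.795\,m$.*

**Proof.** Suppose $m\le26$. A fraction less than $9/5$ with denominator $m$ is at most $\frac95-\frac1{130}<1.7928$. So the last assertions of (5.1) give $\mathrm{Tr}\,\xi\ge1.8\,m$.

Suppose $27\le m\le189$. The norms of the $Q_j(\xi)$ are non-zero integers. Either $\mathrm{Nm}\,\xi\ge3$, or $\mathrm{Nm}\,\xi=2$ and $\mathrm{Nm}(\xi-2)$ is even. In both cases, summing (5.1) over the conjugates gives
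$$\mathrm{Tr}\,\xi\ge1.792812\,m+0.5999\log2>1.795\,m.$$

Suppose from now on that $m\ge190$, and put $v=1/(9m)$. We first bound $\Phi$ off the real axis. Let $B=5.45$, and let $\psi(w)$ be the branch of $\sqrt{w^2-B}$ on $\mathbf C\smallsetminus[-\sqrt B,\sqrt B]$ that is asymptotic to $w$. The function
$$H(w)=\mathrm{Re}\,(w^2-w\psi)+B\log\bigl|(w+\psi)/\sqrt B\bigr|$$
is harmonic there. It has boundary values $w^2$ on the segment, and equals $B\log|w|+O(1)$ at infinity. The function $\Phi(w^2)$ is subharmonic and grows more slowly, so $\Phi(w^2)\le H(w)$ by the maximum principle.

Locally, $H(w)-\mathrm{Re}\,w^2$ is the real part of a primitive of $-2\psi$; in particular, it is non-positive for real $w\ge0$. We also have $(\mathrm{Im}\,\psi)^2\le B+(\mathrm{Im}\,w)^2$. Integrating along a vertical segment gives
$$\Phi\bigl((u+iv)^2\bigr)\le u^2+4.67\,v\qquad(u\ge0).\tag{5.5}$$

Next we bound the energy term from below. Let $\xi_1,\dots,\xi_m$ be the conjugates of $\xi$, let $\Delta'$ be the discriminant of its minimal polynomial, and put $z_l=(\sqrt{\xi_l}+iv)^2$. Let $w_1,\dots,w_{2m}$ be the numbers $\pm\sqrt{\xi_l}$, and let $\kappa$ be the mean of the Cauchy distributions with centres $w_j$ and scale $v$. Since $\prod_{j\ne j'}|w_j-w_{j'}|=4^m\,\mathrm{Nm}(\xi)\,\Delta'^2$, we have
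$$I(\kappa)=\frac1{4m^2}\sum_{j,j'}\log|w_j-w_{j'}+2iv|\ \ge\ \frac1{2m}\log\bigl(4v\,\Delta'^{1/m}\bigr).$$

Let $\tilde\varrho$ be the even measure on $\mathbf R$ whose image under squaring is $\varrho$. Then $U_{\tilde\varrho}(w)=\frac12U_\varrho(w^2)$ and $I(\tilde\varrho)=\frac12I(\varrho)$. The measure $\kappa-\tilde\varrho$ has total mass zero, so $I(\kappa-\tilde\varrho)\le0$. This reads
$$I(\kappa)\le2\int U_{\tilde\varrho}\,d\kappa-I(\tilde\varrho)=\frac1{2m}\sum_l\bigl(2U_\varrho(z_l)-I(\varrho)\bigr).$$
By (5.3), $\frac1m\log\Delta'\ge3.847$. Therefore
$$\sum_l\bigl(2U_\varrho(z_l)-I(\varrho)\bigr)\ge3.036-\log m .$$

Finally, $|P_j(z_l)|\ge|P_j(\xi_l)|$, because $P_j(w^2)$ has only real zeros. The norms of the $P_j(\xi)$ are non-zero integers, and $\mathrm{Nm}\,\xi\ge2$. Summing (5.5) over $u=\sqrt{\xi_l}$, we obtain
$$\mathrm{Tr}\,\xi\ge1.8022\,m+0.5034\log2-\frac{4.67}9-0.5347\,(\log m-3.036).$$
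Thus
$$\mathrm{Tr}\,\xi-1.795\,m\ge0.0072\,m-0.17-0.5347\,(\log m-3.036).$$
The right side exceeds $0.01$ at $m=190$ and increases from there on. ∎

The next two inequalities are elementary instances of Smyth's method of auxiliary functions.

**Lemma 5.6.** – *Let $y_1,\dots,y_m$ be the roots of a monic polynomial with integral coefficients, all assumed real.*

(i) *If they are positive and different from $1$, then $m+2\sum(y_i-2)_+\le\frac72\sum(y_i-1)$.*

(ii) *If they are non-zero and greater than $-\frac12$, then $\sum y_i\ge m$.*

**Proof.** The function
$$\tfrac72(y-1)-1-2(y-2)_+-2.6\log y-1.6\log|y-1|$$
is convex on each of $(0,1)$, $(1,2]$ and $[2,\infty)$. Its three minima, near $0.417$, $1.783$ and $3.270$, all exceed $0.01$. Summing over the roots gives (i), since $\prod y_i$ and $\prod(y_i-1)$ are non-zero integers.

For (ii), we may assume the polynomial irreducible. Equality holds for $y-1$ and for $y^2-2y-1$. In all other cases, argue as above with
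$$y-1-0.8\log|y|-0.5\log|y-1|-0.2\log(2y+1)-0.3\log|y^2-2y-1| .$$
This function is convex on each of the five intervals into which its poles divide $(-\frac12,\infty)$. Its minima, near $-0.475$, $-0.313$, $0.5$, $1.7$ and $3.2$, all exceed $0.03$. ∎

## 6. Curves of degree close to the dimension

In the next four statements, $C$ is an irreducible curve of degree $n+t$ that generates a polarized abelian variety $(X,\lambda)$ of dimension $n$, and $s$ is the least dimension of a non-zero abelian subvariety of $X$. We use the notation of §3.

**Theorem 6.1.** – *Over any algebraically closed field, if $t\le0.795\,s$, then $\lambda$ is principal, $C$ is smooth and $p:JC\to X$ is an isomorphism. In particular, this holds if $X$ is simple and $C\cdot\lambda\le1.795\,n$.*

**Proof.** We follow Debarre's argument. Suppose that $Q_C=R^eS$, where $e\ge1$ and $R$ is monic, irreducible and prime to $S$, with $|R(0)|>1$. The abelian subvariety $S(\alpha)^2X$ has dimension $e\deg R$, so $e\deg R\ge s$.

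The roots of $R$ have mean greater than $1.795$ by theorem 5.4, and those of $S$ have sum at least $\deg S$. Hence $t>0.795\,s$, a contradiction. So $|Q_C(0)|=1$, and (3.1.b) applies. ∎

**Theorem 6.2.** – *If $t\le n/24$, then $C$ is smooth.*

**Proof.** By (3.1.b), we may assume $t>0$. Let $f:N\to Y$ be as in (3.3). It is surjective on $H_1$, because $J\to Y$ has connected kernel. Proposition 3.4 and lemma 5.6(i), applied to the $x_i\ne1$, give
$$\tau(f)\le h+\tfrac72\,t.\tag{$*$}$$

Suppose that $C$ is singular. Then either $x-y\in\ker p$ for two distinct points of $N$, or the tangent line to $N$ at some point $x$ lies in the kernel of $dp$. In $T_J=H^1(\mathcal O_N)$, that line is the image of $H^0(\mathcal O_N(x)|_x)$.

Now $\gamma$ acts as $-1$ on $\ker p$, so
$$\ker p\subset\gamma(J)\subset f^*\mathrm{Pic}^0(Y).$$
Theorem 4.3 therefore applies, and gives $n+h\le\frac{11}2(h+\frac72t)$. Since $h\le t$ by (3.1.c), we get $n\le23.75\,t$, a contradiction. ∎

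**Theorem 6.3.** – *If $t\le\sqrt{sn}/31$, then $C$ is smooth of genus $n$ and $p:JC\to X$ is an isogeny. If moreover $t>0$, there are a morphism $\pi:C\to C_0$ of degree $k\ge2$ onto a smooth curve and a class $\eta_0\in NS(JC_0)$ such that*
$$p^*\lambda=\theta+\mathrm{Nm}_\pi^*\,\eta_0,\qquad g(C_0)\le1+\frac{914\,t^2}{k^2s},\qquad t\ge ks .$$

**Proof.** We may again assume $t>0$. Since $s\le n$, we have $n\ge31\,t$, and $C$ is smooth by theorem 6.2. By $(*)$ and (3.1.c), $\tau(f)\le\frac92t$.

Let $C_0$ be the normalization of $f(C)$, and write $f=f_0\circ\pi$, with $\pi$ of degree $k$. The map $f_0$ is surjective on $H_1$, and $\tau(f_0)=\tau(f)/k$. Since $b\ge s$, theorem 4.1 gives the stated bound on $g(C_0)$. If $k$ were $1$, this bound would give $n-1\le\frac{914}{961}n$, which is impossible for $n\ge31$. So $k\ge2$.

Let $\eta_0$ be the pull-back of $\eta$ to $JC_0$. Then $p^*\lambda-\theta=\mathrm{Nm}_\pi^*\eta_0$. If $\gamma_0$ is the symmetric endomorphism of $JC_0$ attached to $\eta_0$, this means that $\gamma=\pi^*\circ\gamma_0\circ\mathrm{Nm}_\pi$. The non-zero eigenvalues of $\gamma$ are therefore $ky_1,\dots,ky_b$, where the $y_i$ are the non-zero eigenvalues of $\gamma_0$.

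The $y_i$ are the roots of a monic integral polynomial, so none of them equals $-1/k$. Hence $\beta=1+\gamma$ is an isogeny and $g=n$. Moreover $y_i>-1/k\ge-1/2$, and lemma 5.6(ii) gives $t=k\sum y_i\ge kb\ge ks$. ∎

Conversely, take a cover $\pi:C\to C_0$ of degree $k$, with $C$ of genus $n$, and a class $\eta_0$ such that $\theta+\mathrm{Nm}_\pi^*\eta_0$ is ample. This polarization has degree $n+k\,(C_0\cdot\eta_0)$ on $C$. If that number is less than $2n$, then $C$ maps birationally into any isogenous quotient of $JC$ to which the polarization descends. The description in theorem 6.3 is thus complete.

**Corollary 6.4.** – *If $n\ge4000\,s$, then $t=0$ or $t\ge2s$.*

**Proof.** If $0<t<2s$, then $961\,t^2<3844\,s^2\le sn$. Theorem 6.3 then gives $t\ge2s$, a contradiction. ∎

**Example 6.5.** The value $t=2s$ occurs for all $n>2s$. Let $\pi:C\to C_0$ be a very general double cover, with $g(C)=n$ and $g(C_0)=s$. Both $JC_0$ and the Prym variety are simple [BP]. The polarization $\theta+\mathrm{Nm}_\pi^*\theta_{C_0}$ has degree $n+2s$ on $C$, and it descends to a principal polarization on an isogenous quotient of $JC$.

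We end by showing that, unlike smoothness, the equality $g=n$ does not persist in a linear range.

**Proposition 6.6.** – *For every $\varepsilon>0$, there are principally polarized abelian varieties of arbitrarily large dimension $n$ that are generated by an irreducible curve of geometric genus $n+1$ and of degree at most $n+n^{1/2+\varepsilon}$.*

**Proof.** Fix an odd integer $r\ge3$ with $1/r<\varepsilon$, and an elliptic curve $E$. Implied constants depend only on $r$. Recall that a fibre product of covers of $\mathbf P^1$ with disjoint branch loci is smooth and connected.

For $m=2,3$, let $C_m\subset E^r$ be such a fibre product of $r$ maps $E\to\mathbf P^1$ of degree $m$. Let $z$ be a large even integer with $z\equiv-1\pmod{3^{r-1}}$, and put
$$a_2=z^r/2^{r-1},\qquad a_3=(z^r+1)/3^{r-1}.$$
Let $N\subset C_2\times C_3$ be the fibre product of a map $C_2\to\mathbf P^1$ of degree $a_3$ and a map $C_3\to\mathbf P^1$ of degree $a_2$, with disjoint branch loci. By adjunction, its genus $g$ exceeds $a_2a_3$, so $z^{2r}=O(g)$.

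Let $f:N\to E^{2r}$ be the inclusion. Correspondences that factor through $\mathbf P^1$ act trivially on Jacobians, so the endomorphism $f_*f^*$ of $E^{2r}$ is the matrix
$$c=\mathrm{diag}\bigl(z^rI_r,\ (z^r+1)I_r\bigr).$$

We claim that *there is a symmetric integral matrix $G$, with entries $O(z^2)$, such that $c^{-1}+G$ is positive semi-definite with a one-dimensional kernel.*

Index the coordinates by $0,\dots,2r-1$. Put
$$u=(1,z,\dots,z^{r-1}),\qquad w=(u,u),\qquad\zeta=(1,z,\dots,z^{2r-1}).$$
The unimodular map $S(v',v'')=(v''-v',v')$ sends $cw$ to $\zeta$. The matrix $c'={}^tS^{-1}c^{-1}S^{-1}$ has bounded entries. The vector $c'\zeta={}^tS^{-1}w$ is a combination, with bounded integral coefficients, of the vectors $z^je_i$ with $0\le i,j<2r$.

Each $z^je_i$ is the image of $\zeta$ under a symmetric integral matrix with entries $O(z)$. Indeed, in terms of the elementary matrices $E_{ij}$, we have $z^ie_i=E_{ii}\zeta$ and $z^{i+1}e_i=zE_{ii}\zeta$. The other cases reduce to these through the identity
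$$z^je_i-z^{j+1}e_{i-1}=\bigl(E_{ij}+E_{ji}-zE_{i-1,j}-zE_{j,i-1}\bigr)\zeta .$$
So there is a symmetric integral matrix $H$, with entries $O(z)$, such that $(c'+H)\zeta=0$.

Let $R$ be the matrix with rows $ze_i-e_{i+1}$, for $0\le i\le2r-2$. Its kernel is spanned by $\zeta$. The tridiagonal matrix $R\,{}^tR$ has all its eigenvalues at least $(z-1)^2$, so ${}^tR\,R\ge(z-1)^2$ on $\zeta^\perp$. For large $z$, the matrix $G={}^tS\,(H+{}^tR\,R)\,S$ therefore satisfies the claim.

The matrix $G$ defines an integral class on $E^{2r}$. Add its pull-back to the class $\theta$ on $JN$. The resulting class corresponds to the endomorphism $1+f^*Gf_*$, whose eigenvalues other than $1$ are those of $(c^{-1}+G)\,c$. It is thus positive semi-definite with a one-dimensional kernel. Hence it is the pull-back of a principal polarization by a surjection $JN\to X$, where $X$ has dimension $n=g-1$.

The degree of this class on $N$ is
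$$g+\mathrm{Tr}(Gc)=n+O(z^{r+2})=n+O(n^{1/2+1/r}).$$
For large $z$, this is less than $2n$. Every generating curve in $X$ has degree at least $n$, so $N$ maps birationally onto its image, which is the required curve. ∎

## References

[BP] I. Biswas, K. Paranjape. – The Hodge conjecture for general Prym varieties, *J. Algebraic Geom.* 11 (2002).

[C] F. Caucci. – The basepoint-freeness threshold and syzygies of abelian varieties, *Algebra Number Theory* 14 (2020).

[D] O. Debarre. – Degrees of curves in abelian varieties, *Bull. Soc. Math. France* 122 (1994), 343–361. Numbering as in arXiv:alg-geom/9210005.

[F] V. Flammang. – Une nouvelle minoration de la trace des entiers algébriques totalement positifs, arXiv:1907.09407.

[G] D. Grayson. – Reduction theory using semistability, *Comment. Math. Helv.* 59 (1984).

[J] Z. Jiang. – Cohomological rank functions and syzygies of abelian varieties, *Math. Z.* 300 (2022); arXiv:2010.10053.

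[JP] Z. Jiang, G. Pareschi. – Cohomological rank functions on abelian varieties, *Ann. Sci. École Norm. Sup.* 53 (2020).

[MS] J. McKee, C. Smyth. – Salem numbers of trace $-2$ and traces of totally positive algebraic integers. In *Algorithmic Number Theory*, Lecture Notes in Comput. Sci. 3076, Springer, 2004, 327–337.

[N] D. Niedbala Giraudin. – A new lower bound for the Schur–Siegel–Smyth trace problem, arXiv:2609.29298.

[OSS] B. Orloski, N. Talebizadeh Sardari, A. Smith. – New lower bounds for the Schur–Siegel–Smyth trace problem, *Math. Comp.* 94 (2025), 2005–2040.

[Pa] R. Pardini. – The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension, *Invent. Math.* 159 (2005).

[PP] G. Pareschi, M. Popa. – Castelnuovo theory and the geometric Schottky problem, *J. Reine Angew. Math.* 615 (2008).

[Ph] P. Philippon. – Lemmes de zéros dans les groupes algébriques commutatifs, *Bull. Soc. Math. France* 114 (1986).

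[Po] G. Poitou. – Minorations de discriminants, *Séminaire Bourbaki* 1975/76, exp. 479; Sur les petits discriminants, *Séminaire Delange–Pisot–Poitou* 1976/77, exp. 6.

[Sm] A. Smith. – Algebraic integers with conjugates in a prescribed distribution, *Ann. of Math.* 200 (2024).

[TV] A. Treibich, J.-L. Verdier. – Solitons elliptiques. In *The Grothendieck Festschrift III*, Birkhäuser, 1990.

[WWW] C. Wang, J. Wu, Q. Wu. – Totally positive algebraic integers with small trace, *Math. Comp.* 90 (2021), 2317–2332.

A.M.S. Classification: 14K12, 14H40, 11R80.
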